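\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\tY}{\widetilde Y}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Slow mixing for accessible diffeomorphisms]{Slow mixing for accessible partially hyperbolic diffeomorphisms}
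\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that accessibility does not imply rapid mixing. For every $\alpha<1$, we construct a volume preserving $C^{1+\alpha}$ diffeomorphism which is partially hyperbolic, strongly center bunched and accessible, together with two $C^\infty$ observables whose correlations are not $O(n^{-3/2-\ep})$ for any $\ep>0$. The examples are affine torus extensions of a geodesic flow. The proof combines a smoothing procedure for cocycles built from Cantor functions with a maximum principle for a random walk on horocycle arcs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Brin and Pesin \cite{BP}, the ergodic theory of partially hyperbolic systems has been organized around \emph{accessibility}, the requirement that any two points be joined by a path made of stable and unstable segments. Burns and Wilkinson \cite{BW} proved that an accessible volume preserving diffeomorphism has the Kolmogorov property if it is $C^2$ and center bunched, or $C^{1+\alpha}$ and strongly center bunched. Such a map is therefore mixing, but the proof gives no rate. In her ICM address \cite[\S3]{Wil}, Wilkinson raises the problem of understanding how accessibility, without further assumptions, is related to the speed of mixing.

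For group extensions there is a remarkable answer. Dolgopyat \cite{Dol2} proved that accessible compact group extensions of Anosov diffeomorphisms are \emph{rapidly mixing}: correlations of $C^\infty$ observables decay faster than every power of $n$. His argument is carried out for H\"older cocycles over a subshift, so it needs very little regularity. Rapid mixing also holds for jointly non-integrable Anosov flows \cite{Dol1} and for many of their compact extensions \cite{CL}. Exponential mixing is known for smooth mixing Anosov flows in dimension three \cite{TZ}, and for accessible conservative $C^2$ diffeomorphisms with one-dimensional center and non-zero center exponent \cite{Yan}; see \cite{CF,Fra} for recent work on other classes.

On the other side, Le Borgne \cite{LB} found partially hyperbolic skew products whose correlations decay like $n^{-1/2}$. They belong to the family of generalized $T,T^{-1}$ transformations, studied systematically by Dolgopyat, Dong, Kanigowski and N\'andori \cite{DDKN}. Le Borgne's maps are not accessible, since along an $su$-path the fiber coordinate stays on a single orbit of a flow.

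It is thus natural to ask whether Dolgopyat's theorem extends to all the systems covered by the theorem of Burns and Wilkinson. Our main result, Theorem \ref{thm:map}, shows that it does not. As far as we know, it gives the first accessible conservative diffeomorphisms for which $C^\infty$ observables fail to mix at some polynomial rate. The examples can be taken of class $C^{1+\alpha}$ for any given $\alpha<1$. We do not settle the question for $C^2$ diffeomorphisms.

\subsection{The mechanism}

Consider a flat $\T^2$-bundle over the unit tangent bundle of a hyperbolic surface, whose monodromies are powers of a hyperbolic matrix $A$. Along a geodesic the fiber is transformed by $A^k$, where the \emph{height} $k$ behaves like a centered random walk. To make the system accessible, we add translations of the fiber. These randomize the phase of each Fourier mode, and one would expect them to destroy the slow decay caused by the returns of the walk.

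We arrange that almost every translation is by a \emph{homoclinic point} of $A$. Such a translation is nearly invisible to a mode whose frequency has been multiplied by a large power of $A$. A mode can then survive a long excursion of the height, and the probability that an excursion lasts a time $n$ is of order $n^{-3/2}$. Homoclinic points form a countable set, whereas accessibility needs a continuum of translations; we reconcile the two by means of Cantor functions.

Several ingredients have antecedents. Locally constant cocycles are the source of the slowly mixing Axiom A flows of Ruelle \cite{Rue} and Pollicott \cite{Pol}, and Zhang \cite{Zha} uses a staircase-like roof function to limit the mixing rate of an expanding semiflow. The possibility that the height of $su$-quadrilaterals is a Cantor function is noted in \cite[Appendix A]{GHR}. In Section \ref{sec:smoothing} we move the pieces of a cocycle along orbits, as in Sinai's reduction to one-sided shifts \cite{Sin}. In Section \ref{sec:laplace} we measure functions by their integrals on unstable arcs, in the spirit of \cite{Liv}, and we use Margulis' thickening argument.

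\subsection{Outline of the paper}

Section \ref{sec:setup} contains the definitions and the main statements. In Section \ref{sec:examples} we describe the examples, state our core result, Theorem \ref{thm:main}, and deduce Theorems \ref{thm:map} and \ref{thm:flow} from it. Sections \ref{sec:smoothing} and \ref{sec:access} establish regularity and accessibility.

In Section \ref{sec:walk} we introduce a random walk and show that little phase accumulates during its long excursions. Section \ref{sec:laplace} studies the Laplace transform of an observable, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}. Three auxiliary lemmas are proved in Appendix \ref{sec:appendix}.

\section{Setup and main results}\label{sec:setup}

Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed manifold $M$ which preserves a smooth probability measure $\mu$. We need only the version of partial hyperbolicity with constant rates. This asks for a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$, a Riemannian metric, and numbers $0<\nu_0<\nu<\nu_c<1$ such that, for unit vectors $X$, the norm $\|Df\,X\|$ lies in
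\[
(\nu_0,\nu),\qquad (\nu_c,\nu_c^{-1}),\qquad (\nu^{-1},\nu_0^{-1})
\]
when $X$ belongs to $E^s$, $E^c$, $E^u$ respectively. The map is \emph{strongly center bunched} if
\begin{equation}\label{eq:bunching}
\nu^{\vartheta}<\nu_c^2\quad\text{and}\quad \nu/\nu_c<\nu_0^{\vartheta}\qquad\text{for some }\vartheta\in(0,\alpha).
\end{equation}
An \emph{$su$-path} is a concatenation of finitely many paths in stable and unstable leaves, and $f$ is \emph{accessible} if any two points are joined by one. By \cite[Theorem 0.3]{BW}, these properties together imply that $(f,\mu)$ is a Kolmogorov system.

For real observables we write $\cov(\Psi,\Psi')=\mu(\Psi\Psi')-\mu(\Psi)\mu(\Psi')$.

\begin{definition}
The map $f$ is \emph{rapidly mixing} if $\cov(\Psi\circ f^n,\Psi')=O(n^{-k})$ for all $\Psi,\Psi'\in C^\infty(M)$ and all $k$.
\end{definition}

\begin{theorem}[Slow mixing]\label{thm:map}
Let $0<\alpha<1$. There exist a closed $5$-manifold $M$, a volume preserving $C^{1+\alpha}$ diffeomorphism $f$ of $M$ which is partially hyperbolic, strongly center bunched and accessible, and $\Psi,\Psi'\in C^\infty(M)$ such that
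\[
\sum_{n\ge1}\sqrt n\,\bigl|\cov(\Psi\circ f^n,\Psi')\bigr|=\infty .
\]
In particular, for every $\ep>0$ we have $|\cov(\Psi\circ f^n,\Psi')|\ge n^{-3/2-\ep}$ for infinitely many $n$, and $f$ is not rapidly mixing.
\end{theorem}

The diffeomorphism is a time-$t$ map of the following flow.

\begin{theorem}[Slow mixing for flows]\label{thm:flow}
Let $0<\alpha<1$. There exist a volume preserving $C^{1+\alpha}$ flow $(f_t)$ on a closed $5$-manifold $M$ and $\Psi,\Psi'\in C^\infty(M)$ such that $f_t$ is partially hyperbolic, strongly center bunched and accessible for every $t>0$, and
\[
\int_0^\infty\sqrt t\,\bigl|\cov(\Psi\circ f_t,\Psi')\bigr|\diff t=\infty .
\]
\end{theorem}

\begin{remark}
In the examples the center bundle is tangent to a $C^\infty$ foliation, and the maps between the torus fibers are affine. The restriction $\alpha<1$ is intrinsic to the construction: it uses a Cantor function with H\"older exponent larger than $(1+\alpha)/2$. We do not prove a matching upper bound on the correlations.
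\end{remark}

\section{The main result}\label{sec:examples}

We may assume $\alpha\ge1/2$. Set
\[
d=\frac{3+\alpha}{4},\qquad \kappa=\frac{1-\alpha}{100},\qquad A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad \lambda=\frac{3+\sqrt5}{2}<e .
\]
The symmetric matrix $A$ has eigenvalues $\lambda^{\pm1}$. We write $\ee(t)=e^{2\pi it}$, and $\|t\|_\T$ for the distance from $t$ to $\Z$. The examples depend on a large integer $j$. Until Section \ref{sec:proof}, the constants $C,c>0$ are independent of $j$.

\subsection{The base}

Let $G=\PSL_2(\R)$ and
\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad u_r=\begin{pmatrix}1&0\\r&1\end{pmatrix},\qquad v_r=\begin{pmatrix}1&r\\0&1\end{pmatrix},
\]
so that $u_ra_t=a_tu_{e^tr}$ and $v_ra_t=a_tv_{e^{-t}r}$. We give $G$ the left invariant metric in which the generators of these three subgroups are orthonormal.

We choose a torsion-free cocompact lattice $\Gamma<G$, a surjective homomorphism $\chi\colon\Gamma\to\Z$, and a smooth $\kappa$-Lipschitz \emph{height function} $h\colon G\to\R$ with
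\[
h(\gamma g)=h(g)+\chi(\gamma),\qquad h(\mathrm{id})=0 .
\]
To obtain the small Lipschitz constant, start from any triple $(\Gamma_0,\chi_0,h_0)$ with the other properties and pass to $(\chi_0^{-1}(N\Z),\chi_0/N,h_0/N)$ with $N$ large.

Let $Y=\Gamma\backslash G$, with Haar measure normalized to have mass one, and let $\tY=\ker\chi\backslash G$ be the associated $\Z$-cover. The height is a proper function on $\tY$. We use two classical facts.

\begin{itemize}
\item[(E)] There is $c_0>0$ such that, for all $\varphi\in C^4(Y)$, $p\in Y$ and $t\ge0$,
\[
\Bigl|\int_0^1\varphi(pu_ra_t)\diff r-\int_Y\varphi\Bigr|\le Ce^{-c_0t}\|\varphi\|_{C^4}.
\]
\item[(D)] For every $p\in\tY$ and almost every $r$, the forward orbit $\{pu_ra_t:t\ge1\}$ is dense in $\tY$.
\end{itemize}
Property (E) is the effective equidistribution of long horocycle arcs \cite{Bur}. Property (D) holds because the geodesic flow on $\tY$ is conservative and ergodic \cite{Ree}, and density of a forward orbit depends only on the forward endpoint of the geodesic.

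For $g=(g_{kl})\in G$ with $g_{11}g_{22}\neq0$, define
\[
x=\frac{g_{21}}{g_{11}},\qquad y=\frac{g_{12}}{g_{22}},\qquad t^+=\log g_{11}^2,\qquad t^-=-\log g_{22}^2 .
\]
The numbers $x$ and $y$ encode the forward and backward endpoints of the geodesic $t\mapsto ga_t$, which we call \emph{the geodesic $(x,y)$}. Right multiplication by $a_t$ adds $t$ to $t^\pm$. Right multiplication by $v_r$ preserves $x$ and $t^+$, and by $u_r$ preserves $y$ and $t^-$. Moreover
\begin{equation}\label{eq:times}
t^+-t^-=-2\log|1-xy| .
\end{equation}

\begin{lemma}\label{lem:corners}
After conjugating $\Gamma$, there exist $x_1\ne x_2$ and $y_1$ in $(0,\frac12)$, and $\ep_0\in(0,\frac1{10})$, with the following property. If $x\in\{0,x_1,x_2\}$, $y\in\{0,y_1\}$, and $\gamma\in\Gamma$ maps the geodesic $(x,y)$ into the square $[-2\ep_0,2\ep_0]^2$, then $x=y=0$ and $\gamma=\mathrm{id}$.
\end{lemma}

Conjugation replaces $h$ by a left translate minus a constant, so it does not affect the previous choices. This lemma and the next are proved in Appendix \ref{sec:appendix}.

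\subsection{A Cantor function with values in $\Z[\lambda]$}

We denote by $\xi^*$ the Galois conjugate of $\xi\in\Z[\lambda]$. Note that $\lambda^*=\lambda^{-1}\in\Z[\lambda]$.

\begin{lemma}\label{lem:staircase}
There exist an integer $q\ge2$, a constant $C_0\ge1$, and a $d$-H\"older function $S\colon\R\to[0,1]$ supported in $[-\ep_0,\ep_0]$, with $S(0)=1$, such that the following holds. For every $l\ge0$ there is a union $Z_l$ of $2q^l$ intervals of length $\ep_0(2q-1)^{-l}$ such that
\[
S(x)\in\Z[\lambda]\quad\text{and}\quad|S(x)^*|\le C_0^l\qquad\text{for all }x\notin Z_l .
\]
\end{lemma}

Let $e_1=(1,0)$ and $N_k=\langle e_1,A^ke_1\rangle\in\Z$. The reason for working in $\Z[\lambda]$ is the estimate
\begin{equation}\label{eq:pisot}
\|\xi N_k\|_\T\le C(|\xi|+|\xi^*|)\lambda^{-|k|}\qquad(\xi\in\Z[\lambda],\ k\in\Z).
\end{equation}
Indeed, $N_k$ is a linear combination of $\lambda^k$ and $\lambda^{-k}$, so $\lambda N_k-N_{k+1}=O(\lambda^{-k})$ and $\lambda N_k-N_{k-1}=O(\lambda^{k})$. This proves \eqref{eq:pisot} for $\xi=\lambda$. In general, $\xi=m+n\lambda$ with integers $m$ and $n=(\xi-\xi^*)/\sqrt5$.

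We define
\[
R(x,y)=\lambda^{-j}S(\lambda^jx)\,S(y).
\]

\subsection{The flow}

Let $M=\Gamma\backslash(G\times\T^2)$, where $\gamma(g,\theta)=(\gamma g,A^{\chi(\gamma)}\theta)$, and let $\mu$ be the probability measure induced by the product of the Haar measures. We call $\beta\colon G\to\R^2$ \emph{equivariant} if $\beta(\gamma g)=A^{\chi(\gamma)}\beta(g)$. In that case $A^{-h}\beta$ is a function on $Y$, and we write $\|\beta\|_{C^k}$ for the $C^k$ norm of this function. An equivariant $\beta$ defines a $\mu$-preserving flow on $M$, as smooth as $\beta$, by
\begin{equation}\label{eq:flow}
f_t(g,\theta)=\Bigl(ga_t,\ \theta+\int_0^t\beta(ga_{t'})\diff t'\Bigr).
\end{equation}

A compactly supported function $b\colon G\to\R$ gives rise to the equivariant map
\[
\Pi b(g)=\sum_{\gamma\in\Gamma}b(\gamma g)A^{-\chi(\gamma)}e_1 .
\]
Fix a smooth probability density $\zeta$ supported in $(0,1)$, and put
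\[
\beta^0=\Pi\bigl(R(x,y)\zeta(t^+)\bigr).
\]
This map is only H\"older continuous, but it is cohomologous to a much smoother one.

\begin{proposition}\label{prop:smoothing}
There are equivariant maps $\beta$ and $w$ such that
\[
\int_0^t(\beta-\beta^0)(ga_{t'})\diff t'=w(ga_t)-w(g),\qquad \|\beta\|_{C^{1+\alpha}}+\|w\|_{C^0}\le C\lambda^{-(1-d)j}.
\]
\end{proposition}

From now on $\beta$ is the map constructed in the proof of this proposition, and $f_t$ is the flow \eqref{eq:flow}.

\begin{proposition}\label{prop:access}
For every $j\ge0$ and $t>0$, the map $f_t$ is partially hyperbolic, strongly center bunched and accessible.
\end{proposition}

\subsection{Statement of the main result}

A subscript $1$ on an $\R^2$-valued quantity denotes its first coordinate. The flow acts on functions of the form $H(g)\ee(\theta_1)$, with $H$ defined on $\tY$, through the operators
\[
T_tH(g)=\ee\Bigl(\int_0^t\beta_1(ga_{t'})\diff t'\Bigr)H(ga_t).
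\]
Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\tY)$. Fix a smooth function $\psi\colon\tY\to[0,1]$ equal to $1$ on $\{|h|\le1\}$ and to $0$ on $\{|h|\ge2\}$.

\begin{theorem}[Persistence of correlations]\label{thm:main}
If $j$ is large enough, there exists $\psi'\in C_c^\infty(\tY)$ such that
\[
\int_0^\infty\sqrt t\,|\langle T_t\psi,\psi'\rangle|\diff t=\infty .
\]
\end{theorem}

\subsection{Proof of Theorems \ref{thm:map} and \ref{thm:flow}}

Choose $\gamma_0\in\Gamma$ with $\chi(\gamma_0)=1$, and set
\[
\Psi(g,\theta)=\sum_{k\in\Z}\psi(\gamma_0^kg)\,\ee(\langle e_1,A^k\theta\rangle).
\]
The sum is locally finite and $\Gamma$-invariant, so $\Psi\in C^\infty(M)$. Define $\Psi'$ from $\psi'$ in the same way. The frequencies $A^ke_1$ are distinct and non-zero. Hence both functions have mean zero, and unfolding gives
\[
\int_M(\Psi\circ f_t)\,\overline{\Psi'}\diff\mu=\langle T_t\psi,\psi'\rangle .
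\]
After replacing each of $\Psi,\Psi'$ by its real or imaginary part, Theorem \ref{thm:flow} follows from Theorem \ref{thm:main} and Propositions \ref{prop:smoothing} and \ref{prop:access}.

Now let $\varrho(t)=|\cov(\Psi\circ f_t,\Psi')|$, and suppose that $\sum_n\sqrt n\,\varrho(nt)$ is finite for every $t>0$. This sum is lower semicontinuous in $t$, so by Baire's theorem it is bounded on some interval $[t_1,t_2]$ with $0<t_1<t_2$. Integrating over that interval, we get
\[
\int_0^\infty\varrho(t)\sum_{t/t_2\le n\le t/t_1}n^{-1/2}\diff t<\infty .
\]
The inner sum is at least $c\sqrt t$ for large $t$, which contradicts Theorem \ref{thm:flow}. So the series diverges for some $t>0$, and $f=f_t$ satisfies Theorem \ref{thm:map}. \qed

\section{Smoothing the cocycle}\label{sec:smoothing}

In this section we prove Proposition \ref{prop:smoothing}. A function which varies at scale $e^{-n}$ in $x$ and at scale $e^{-m}$ in $y$ varies at scale $e^{-(n+m)/2}$ in both directions once it has been moved by the geodesic flow for time $(n-m)/2$. Moving each piece of $R$ in this way almost doubles the regularity.

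Let $S'(x)=\lambda^{-j}S(\lambda^jx)$, whose $C^d$ norm is $O(\lambda^{-(1-d)j})$. Taking differences of mollifications at the scales $\ep_0e^{-n}$, we write $S'=\sum_{n\ge0}S'_n$ and $S=\sum_{m\ge0}S_m$. All terms are smooth and supported in $[-2\ep_0,2\ep_0]$, and
\[
\|S'_n\|_{C^k}\le C\lambda^{-(1-d)j}e^{(k-d)n},\qquad\|S_m\|_{C^k}\le Ce^{(k-d)m}\qquad(k=0,1,2).
\]
Put $R_{nm}=S'_n(x)S_m(y)$ and $L=(n-m)/2$. Let $t_{nm}=t^+-L$ if $n\ge m$, and $t_{nm}=t^--L$ otherwise. Define the smooth equivariant maps
\[
\beta_{nm}=\Pi\bigl(R_{nm}\zeta(t_{nm})\bigr),\quad\beta^0_{nm}=\Pi\bigl(R_{nm}\zeta(t^+)\bigr),\quad w_{nm}=\Pi\Bigl(R_{nm}\int_{t^+}^{t_{nm}}\zeta\Bigr).
\]
Then $\beta^0=\sum\beta^0_{nm}$ in the $C^0$ norm, and
\begin{equation}\label{eq:coboundary}
\beta_{nm}(g)-\beta^0_{nm}(g)=\frac{\diff}{\diff t}\Big|_{t=0}w_{nm}(ga_t).
\end{equation}

Suppose $n\ge m$. In the coordinates $(x,y,t)=(x,y,t^+)$, the generators of $a$, $v$ and $u$ are
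\[
\partial_t,\qquad e^t(1-xy)^2\partial_y,\qquad e^{-t}\Bigl(\partial_x+\frac{2y}{1-xy}\partial_t\Bigr).
\]
On the support of $R_{nm}\zeta(t_{nm})$ we have $|t-L|\le1$. There, these vector fields are combinations of $\partial_t$, $e^{L}\partial_y$ and $e^{-L}\partial_x$, with coefficients that are bounded together with their coordinate derivatives. Since $L+m=n-L=(n+m)/2$, each differentiation costs a factor at most $Ce^{(n+m)/2}$. The case $n<m$ is symmetric: use $t^-$, exchange $x$ with $y$ and $u$ with $v$, and reverse time.

The support of $R_{nm}\zeta(t_{nm})$ lies in $\Omega a_L$ for a fixed compact set $\Omega\subset G$. Hence each $\Gamma$-orbit meets it in a bounded number of points, and $\|A^{-h}\|\le Ce^{\kappa(n+m)}$ on it. Since $A^{-h(g)}A^{-\chi(\gamma)}=A^{-h(\gamma g)}$, we obtain
\[
\|\beta_{nm}\|_{C^k}\le C\lambda^{-(1-d)j}e^{(k/2-d+\kappa)(n+m)}
\]
for $k=0,1,2$, and by interpolation for $k=1+\alpha$. As $(1+\alpha)/2-d+\kappa<0$, the series $\beta=\sum\beta_{nm}$ converges in $C^{1+\alpha}$ and satisfies the required bound.

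The function defining $w_{nm}$ is supported in a union of $O(1+|L|)$ sets $\Omega a_t$ with $|t|\le|L|$. Therefore
\[
\|w_{nm}\|_{C^0}\le C\lambda^{-(1-d)j}(1+n+m)e^{(\kappa-d)(n+m)} .
\]
We set $w=\sum w_{nm}$. Integrating \eqref{eq:coboundary} along an orbit and summing over $n,m$ completes the proof. \qed

\section{Accessibility}\label{sec:access}

In this section we prove Proposition \ref{prop:access}.

\subsection{Stable and unstable leaves}

Define
\begin{align*}
D^u(g,r)&=\int_0^\infty\bigl(\beta(gu_ra_{-t})-\beta(ga_{-t})\bigr)\diff t,\\
D^s(g,r)&=\int_0^\infty\bigl(\beta(ga_t)-\beta(gv_ra_t)\bigr)\diff t .
\end{align*}
Let $h(g)$ and $r$ range over bounded sets. The integrands and their $r$-derivatives are $O(e^{(\kappa-1)t}\|\beta\|_{C^1})$, and their $g$-derivatives are $O(e^{(\kappa+1)t}\|\beta\|_{C^1})$. By interpolation, their $C^{1/4}$ norms are $O(e^{(\kappa-1/2)t}\|\beta\|_{C^1})$. Thus, on such sets,
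\begin{equation}\label{eq:holonomy}
D^u\text{ and }D^s\text{ are $\tfrac14$-H\"older in }(g,r),\text{ with norm }O(\lambda^{-(1-d)j}).
\end{equation}

The maps
\begin{equation}\label{eq:leaves}
(g,\theta)\mapsto(gu_r,\theta+D^u(g,r)),\qquad(g,\theta)\mapsto(gv_r,\theta+D^s(g,r))
\end{equation}
are flows on $M$ generated by continuous vector fields. The definitions show that $f_t$ conjugates each of these flows to itself, multiplying $r$ by $e^t$ in the first case and by $e^{-t}$ in the second. Let $E^u$ and $E^s$ be the lines spanned by the two vector fields. Let $E^c$ be spanned by the fibers and the generator of $f_t$.

Measure a vertical vector $X$ at $(g,\theta)$ by $|A^{-h(g)}X|$, and declare the three generators to be orthonormal and orthogonal to the fibers. Then $Df_t$ multiplies lengths by $e^{-t}$ on $E^s$, by $e^t$ on $E^u$, and by a factor in $[e^{-\kappa t},e^{\kappa t}]$ on $E^c$. In a nearby smooth metric, $f_t$ is therefore partially hyperbolic and satisfies \eqref{eq:bunching} with $\vartheta=1/4$. Its unstable and stable leaves are the orbits of the flows \eqref{eq:leaves}.

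\subsection{Two quadrilaterals}

It suffices to prove accessibility for the lifted foliations on $G\times\R^2$. The group $\R\times\R^2$ acts on this space: the element $(\ell,\Delta)$ applies $f_\ell$ and translates the fiber by $\Delta$. This action permutes the accessibility classes, and it does so transitively because the $u_r$ and $v_r$ generate $G$. Since the group is abelian, all classes have the same stabilizer.

Let $\mathcal V$ be the path component of $0$ in this stabilizer. A path connected subgroup of $\R^3$ is a linear subspace \cite{Yam}, so $\mathcal V$ is one. The group $\Gamma$ also permutes the classes, and $\gamma$ conjugates $(\ell,\Delta)$ to $(\ell,A^{\chi(\gamma)}\Delta)$. Hence $\mathcal V$ is invariant under $(\ell,\Delta)\mapsto(\ell,A\Delta)$. We must show that $\mathcal V=\R^3$.

Let $x,x',y\in[0,\frac12)$. Start above a point $g$ of the geodesic $(x,0)$, and move alternately along unstable and stable leaves to the geodesics
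\[
(x',0),\qquad(x',y),\qquad(x,y),\qquad(x,0).
\]
The endpoint is the image of the starting point under some $(\ell,\Delta)$. This element depends continuously on $y$ and vanishes for $y=0$, so it belongs to $\mathcal V$. By \eqref{eq:times},
\[
\ell=2\log\frac{1-x'y}{1-xy}.
\]
The vector $\Delta$ is the sum of the four displacements $D^u,D^s$ along the legs, minus $\int_0^\ell\beta(ga_t)\diff t$. As a function of $\beta$, it is linear and continuous in the $C^1$ norm. It vanishes on the right hand side of \eqref{eq:coboundary}, since in that case each displacement is the increment of $w_{nm}$. We may thus compute $\Delta$ for each $\beta^0_{nm}$ and add the results.

By Lemma \ref{lem:corners}, $\beta^0_{nm}$ vanishes on the six geodesics considered there, except on $(0,0)$, where its integral is $R_{nm}(0,0)e_1$. The choice $(x,x',y)=(x_1,x_2,y_1)$ therefore gives $\ell\neq0$ and $\Delta=0$. The choice $(x,x',y)=(0,x_1,y_1)$ gives
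\[
\Delta=-\sum_{n,m}\int_{\R}\beta^0_{nm}(a_t)\diff t=-R(0,0)e_1=-\lambda^{-j}e_1 .
\]
So $\mathcal V$ contains $(1,0)$ and $(0,e_1)$, and hence also $(0,Ae_1)$. These vectors span $\R^3$. \qed

\section{A random walk on horocycle arcs}\label{sec:walk}

The flows \eqref{eq:leaves} give two more one-parameter groups of operators on functions on $\tY$:
\[
U_rH(g)=\ee(D^u_1(g,r))H(gu_r),\qquad V_rH(g)=\ee(D^s_1(g,r))H(gv_r).
\]
Like $T_t$, they preserve the supremum norm and the inner product. They satisfy
\begin{equation}\label{eq:commutation}
U_rT_t=T_tU_{e^tr},\qquad V_rT_t=T_tV_{e^{-t}r}.
\end{equation}

\subsection{The walk}

Write $a=a_{\log2}$. Let $r$ be uniformly distributed in $[0,1)$, with binary digits $\epsilon_1,\epsilon_2,\dots$. Let $\cF_n$ be generated by the first $n$ digits, and let $r_n$ be the fractional part of $2^nr$, which is uniform and independent of $\cF_n$. For $p\in\tY$, put
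\[
p_n=pu_ra^nu_{-r_n}.
\]
Then $p_0=p$ and $p_{n+1}=p_nau_{\epsilon_{n+1}}$. So $(p_n)$ is a Markov chain, independent of $j$, whose height changes by at most $2\kappa\le\frac1{100}$ at each step. Let
\[
W=\{|h|\le3\}\subset\tY,\qquad\tau=\inf\{n\ge0:p_n\in W\}.
\]
Throughout, $s\in(0,1]$ and $z=2^{-s}$, and constants are independent of $s$. The following gambler's ruin estimates are proved in Appendix \ref{sec:appendix}.

\begin{lemma}\label{lem:walk}
There exist a point $p^\circ\in\tY\setminus W$ and $c_1>0$ such that:
\begin{itemize}
\item[(a)] $\E_p(1-z^\tau)\le C(1+|h(p)|)\sqrt s$ for all $p$; in particular $\tau<\infty$ almost surely;
\item[(b)] $\E_{p^\circ}(1-z^\tau)\ge c_1\sqrt s$ for all sufficiently small $s$;
\item[(c)] $\E_p\,\#\{n<\tau:|h(p_n)|\le K\}\le CK^2$ for all $p$ and all $K\ge1$.
\end{itemize}
\end{lemma}

The \emph{phase} of the walk is the unit complex number $\Phi_n$ defined by
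\[
(U_rT_{n\log2}U_{-r_n}H)(p)=\Phi_nH(p_n).
\]
By \eqref{eq:commutation}, the operator on the left equals $T_{\log2}U_{\epsilon_1}\cdots T_{\log2}U_{\epsilon_n}$. Hence $\Phi_n$ is $\cF_n$-measurable, and
\begin{equation}\label{eq:markov}
\cP^nH(p)=\E_p[\Phi_nH(p_n)],\qquad\text{where }\cP=\tfrac12T_{\log2}(1+U_1).
\end{equation}

\subsection{The phase along an excursion}

The weight $1-z^\tau$ favours long excursions. The next estimate says that, even with this weight, the phase at the end of an excursion is close to $1$.

\begin{proposition}\label{prop:phase}
There is a sequence $\eta_j\to0$ such that, for all large $j$ and all $s$,
\[
\E_{p^\circ}\bigl[(1-z^\tau)|\Phi_\tau-1|\bigr]\le\eta_j\sqrt s .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to $\beta^0$.} Let $g\in G$ be a lift of $p^\circ u_r$. Then
\[
\Phi_\tau=\ee\Bigl(D_1^u(p^\circ,r)+\int_0^{\tau\log2}\beta_1(ga_t)\diff t+D_1^u(ga^\tau,-r_\tau)\Bigr).
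\]
Both $g$ and $ga^\tau$ have bounded height. By \eqref{eq:holonomy} and Proposition \ref{prop:smoothing}, we may drop the two terms $D^u_1$ and replace $\beta$ by $\beta^0$, with an error $O(\lambda^{-(1-d)j})$.

In the integral of $\beta_1^0$, each complete passage of $\gamma ga_t$ through the region $0\le t^+\le1$ contributes $N_{-\chi(\gamma)}R(\gamma g)$. The incomplete passages with non-zero contribution are bounded in number and occur at bounded height, so they contribute $O(\lambda^{-j})$. Therefore
\begin{equation}\label{eq:phase-sum}
|\Phi_\tau-1|\le C\lambda^{-(1-d)j}+2\pi\sum_{n<\tau}J_n,\qquad J_n=\sum_\gamma\|N_{-\chi(\gamma)}R(\gamma g)\|_\T,
\end{equation}
where the last sum is over those $\gamma$ with $-\log2<t^+(\gamma ga^n)\le0$. It has a bounded number of non-zero terms, and these satisfy $|\chi(\gamma)|=K_n+O(1)$, where $K_n=\lceil|h(p_n)|\rceil$.

\emph{Step 2: a single step.} For an integer $K\ge1$, let $m=0$ if $K\le j/2$, and $m=K$ otherwise. We claim that, for $n\ge m$, there is an $\cF_{n+m}$-measurable variable $X_{n,K}\ge0$ such that
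\begin{equation}\label{eq:one-step}
J_n\le CX_{n,K}\ \text{ on }\{K_n=K\},\qquad\E(X_{n,K}\mid\cF_{n-m})\le Ce^{-c\max(j,K)}.
\end{equation}
If $K\le j/2$, we take $X_{n,K}=\lambda^{-j/2}$, since $|R|\le\lambda^{-j}$ and $|N_k|\le\lambda^{|k|}$.

Suppose $K>j/2$. Let $l=\lfloor\delta K\rfloor$ and $\rho=(2q-1)^{-l}$, where the constant $\delta>0$ is so small that
\[
C_0^{2l}\le\lambda^{K/4},\qquad\rho\ge\lambda^{-K/2}\ge2^{-K},\qquad\rho^{-4}\le2^{c_0K/2}.
\]
Define a subset of $[-\ep_0,\ep_0]^2$ by
\[
\mathcal Z=\{|x|\le\lambda^{-j}\}\ \text{ if }K\le2j,\qquad\mathcal Z=\{\lambda^jx\in Z_l\text{ or }y\in Z_l\}\ \text{ if }K>2j .
\]
In both cases $\mathcal Z$ is covered by $4q^l$ strips of width $\rho$. Outside $\mathcal Z$, we have
\[
\|N_kR\|_\T\le C\lambda^{-K/4}\qquad\text{whenever }|k|=K+O(1).
\]
In the first case this is because $R=0$ there. In the second it follows from \eqref{eq:pisot}, since $R\in\Z[\lambda]$ and $|R^*|\le\lambda^jC_0^{2l}\le\lambda^{3K/4}$.

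Let $Y_K$ be the image in $Y$ of $\{(x,y)\in\mathcal Z,\ -1\le t^+\le0\}$. Measuring distances in $Y$, set
\[
X_{n,K}=\lambda^{-K/4}+\one\{\dist(p_{n+K}a^{-K},Y_K)\le\rho\}.
\]
The point $p_{n+K}a^{-K}$ is within $2^{-K}\le\rho$ of $ga^n$. So the indicator equals $1$ when $ga^n\in Y_K$, which proves the first part of \eqref{eq:one-step}. Also, it vanishes unless $ga^n$ is within $2\rho$ of $Y_K$.

The $3\rho$-neighbourhood of $Y_K$ has measure $O(q^l\rho)=O((2/3)^l)$. Hence the indicator is at most $\varphi(ga^n)$ for a smooth function $\varphi$ with $\int\varphi=O((2/3)^l)$ and $\|\varphi\|_{C^4}=O(\rho^{-4})$. Since $ga^n$ projects to $p_{n-K}u_{r_{n-K}}a^K$, property (E) gives the second part of \eqref{eq:one-step}.

\emph{Step 3: summation.} Suppose $n<\tau$ and $K_n=K$. If $j$ is large, the bound on the step size gives $i:=n-m\ge0$. It also shows that the $\cF_i$-measurable event
\[
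\Omega_{i,K}=\{i<\tau,\ |h(p_i)|\le2K\}
\]
occurs. On this event, $|h(p_{n+m})|\le3K$. Let $\tau'$ be the time taken to reach $W$ by the walk restarted at $p_{n+m}$. Then $\tau\le i+2m+\tau'$, so
\[
1-z^\tau\le(1-z^i)+2ms+(1-z^{\tau'}).
\]
Condition first on $\cF_{n+m}$, using Lemma \ref{lem:walk}(a), and then on $\cF_i$, using \eqref{eq:one-step}. This gives
\[
\E_{p^\circ}\Bigl[(1-z^\tau)\sum_{n<\tau}J_n\Bigr]\le C\sum_{K\ge1}e^{-c\max(j,K)}\sum_{i\ge0}\E_{p^\circ}\bigl[\one_{\Omega_{i,K}}(1-z^i+K\sqrt s)\bigr].
\]
By Lemma \ref{lem:walk}(c), $\sum_i\PP(\Omega_{i,K})\le CK^2$. Writing $1-z^i=(1-z)\sum_{k<i}z^k$ and applying the same lemma at time $k$, we also get
\[
\sum_i(1-z^i)\PP(\Omega_{i,K})\le CK^2(1-z)\sum_kz^k\,\PP(k<\tau)=CK^2\,\E_{p^\circ}(1-z^\tau)\le CK^2\sqrt s .
\]
The total is at most $C\sqrt s\sum_KK^3e^{-c\max(j,K)}$, and this series tends to $0$ as $j\to\infty$. Together with \eqref{eq:phase-sum} and Lemma \ref{lem:walk}(a), this proves the proposition.
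\end{proof}

\section{Laplace transforms}\label{sec:laplace}

\subsection{Integrals on arcs}

Consider the bounded continuous functions
\[
H_s=\int_0^\infty e^{-st}T_t\psi\diff t,\qquad H_{s,t}=\int_0^te^{-st'}T_{t'}\psi\diff t' .
\]
They satisfy
\begin{equation}\label{eq:resolvent}
H_s=e^{-st}T_tH_s+H_{s,t},\qquad|H_{s,t}|\le t,\qquad|\partial_sH_{s,t}|\le t^2 .
\end{equation}
Define
\[
I_r=\int_0^rU_{r'}\diff r',\qquad I=I_1,\qquad B_s=IH_s,\qquad m_s=\sup_{\tY}|B_s| .
\]
By \eqref{eq:commutation}, $IT_{\log2}=\cP I$. Hence $B_s=z\cP B_s+IH_{s,\log2}$, and the last term vanishes outside $W$. By \eqref{eq:markov} and optional stopping,
\begin{equation}\label{eq:stopping}
B_s(p)=\E_p\bigl[z^\tau\Phi_\tau B_s(p_\tau)\bigr].
\end{equation}
This yields a maximum principle: there is a point $p^*\in W$, depending on $j$ and $s$, with $|B_s(p^*)|=m_s$.

For $r=e^{-t}\le1$ we have $I_rT_t=rT_tI$, and so
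\begin{equation}\label{eq:short}
I_rH_s=re^{-st}T_tB_s+I_rH_{s,t},\qquad|I_rH_s|\le r(m_s+t)\le rm_s+1 .
\end{equation}
Let $W'=\{|h|<|h(p^\circ)|+1\}$ and $Q=\{|h|\le|h(p^\circ)|+3\}$. For a bounded continuous function $H$ on $\tY$, define the seminorm
\[
[H]=\sup\bigl\{r^{-4/5}|I_rH(p)|:p\in Q,\ 0<r\le1\bigr\}.
\]
By \eqref{eq:short}, $[H_s]\le m_s+C$.

The next lemma recovers $B_s$, up to small errors, from finitely many smooth test functions.

\begin{lemma}\label{lem:thick}
Let $0<\eta<1$. There exist a finite cover of $W'$ by non-empty open sets $O_i\subset W'$, independent of $j$, and functions $\psi_i\in C_c^\infty(\tY)$ such that, for $p\in O_i$ and all $s$,
\[
B_s(p)=\langle H_s,\psi_i\rangle+\Lambda_p(H_s)+b_p(s)+O(s[H_s]).
\]
Here $\Lambda_p$ is a linear functional, independent of $s$, with $|\Lambda_p(H)|\le\eta[H]$, and $|b_p|+|\partial_sb_p|\le C$.
\end{lemma}

\begin{proof}
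We first show that
\begin{equation}\label{eq:young}
|\langle H,\varphi\rangle|\le C[H]\,\|\varphi\|_{C^{2/9}}\qquad\text{if $\varphi$ is supported in }\{|h|\le|h(p^\circ)|+2\}.
\end{equation}
By unitarity,
\[
\langle H,\varphi\rangle=\int_{\tY}\int_0^1U_rH(p)\,\overline{U_r\varphi(p)}\diff r\diff p .
\]
Only points $p$ whose arc $\{pu_r:0\le r\le1\}$ lies in $Q$ contribute. For these, the primitive of $r\mapsto U_rH(p)$ is $\frac45$-H\"older with constant $[H]$. By \eqref{eq:holonomy}, $r\mapsto U_r\varphi(p)$ has $C^{2/9}$ norm $O(\|\varphi\|_{C^{2/9}})$. Young's inequality \cite{You} bounds a Stieltjes integral by a constant times the product of the two H\"older norms when the exponents have sum larger than $1$. Since $\frac45+\frac29>1$, this gives \eqref{eq:young}.

Let $\zeta_1\in C_c^\infty(0,1)$ be an average of indicator functions of intervals whose endpoints are very close to $0$ and $1$. Then $I'=\int\zeta_1(r)U_r\diff r$ satisfies $|(I-I')H|\le\frac\eta2[H]$ on $W'$. Put
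\[
\mathcal A=\iint\zeta(r')\zeta(t)\,V_{r'}T_t\diff r'\diff t .
\]
The map $(r,r',t)\mapsto u_rv_{r'}a_t$ is a diffeomorphism onto an open subset of $G$. Hence, for $p\in W'$, we can write $I'\mathcal AH(p)=\langle H,\varphi_p\rangle$, with $\varphi_p$ supported as in \eqref{eq:young}. By \eqref{eq:holonomy}, the function $(p,p')\mapsto\varphi_p(p')$ is $\frac14$-H\"older, uniformly in $j$. So $p\mapsto\varphi_p$ is uniformly continuous with values in $C^{2/9}$, uniformly in $j$.

Take the sets $O_i$ of small diameter, and let $\psi_i$ be a mollification of $\varphi_p$ for one point $p\in O_i$. By \eqref{eq:young}, we can arrange that
\[
\Lambda_p(H)=(I-I')H(p)+\langle H,\varphi_p-\psi_i\rangle
\]
is bounded by $\eta[H]$ for every $p\in O_i$. Then
\[
B_s(p)=\langle H_s,\psi_i\rangle+\Lambda_p(H_s)+I'(H_s-\mathcal AH_s)(p).
\]

It remains to treat the last term. By \eqref{eq:resolvent} and \eqref{eq:commutation},
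\[
T_tH_s=e^{st}(H_s-H_{s,t}),\qquad V_{r'}H_s=H_s+\int_0^\infty e^{-st}T_t(V_{e^{-t}r'}\psi-\psi)\diff t .
\]
Here $|V_{e^{-t}r'}\psi-\psi|\le Ce^{-t/4}$ for $r'\in[0,1]$. Consequently
\[
\mathcal AH_s=\Bigl(\int\zeta(t)e^{st}\diff t\Bigr)H_s+E_s,\qquad|E_s|+|\partial_sE_s|\le C .
\]
The scalar factor is $1+O(s)$, and $|I'H_s(p)|\le2[H_s]$. We conclude with $b_p(s)=-I'E_s(p)$.
\end{proof}

\subsection{Almost constancy near height zero}

\begin{proposition}\label{prop:flat}
There exist $j_0$ and $s_0>0$ such that, for $j\ge j_0$ and $s\le s_0$,
\[
m_s\ge1\qquad\text{and}\qquad|B_s(p)-B_s(p^*)|\le m_s/10\quad\text{for all }p\in W .
\]
\end{proposition}

\begin{proof}
In this proof, $o(1)$ refers to the joint limit $j\to\infty$, $s\to0$. In this limit, the phase factors in $T_t$ and $U_r$ tend to $1$, uniformly for bounded $t$, $r$ and height.

For fixed $n$ and $p$, the quantity $IH_{s,n\log2}(p)=(B_s-z^n\cP^nB_s)(p)$ has modulus at most $2m_s$. It tends to
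\[
\int_0^1\int_0^{n\log2}\psi(pu_ra_t)\diff t\diff r,
\]
which is unbounded in $n$ by (D). Hence $m_s\to\infty$.

Apply Lemma \ref{lem:thick} with $\eta=1/50$. For $p,p'$ in the same set $O_i$, we get
\begin{equation}\label{eq:osc}
|B_s(p)-B_s(p')|\le\bigl(\tfrac1{25}+o(1)\bigr)m_s .
\end{equation}
By (D) and the compactness of $W$, there is a constant $t_0$ such that, wherever $p^*$ lies in $W$, each $O_i$ contains a point $p'=p^*u_ra_t$ with $0<r<\frac12$ and $1\le t\le t_0$. Decompose
\[
I=I_r+U_rI_{e^{-t}}+U_{r+e^{-t}}I_{1-r-e^{-t}},
\]
apply this to $H_s$, and evaluate at $p^*$. By \eqref{eq:short}, the first and third terms have total modulus at most $(1-e^{-t})m_s+2$, and the second equals $e^{-t}(1+o(1))B_s(p')+O(1)$. Dividing by $B_s(p^*)$ and taking real parts, we find
\[
1\le1-e^{-t}+e^{-t}\re\frac{B_s(p')}{B_s(p^*)}+o(1).
\]
The ratio has modulus at most $1$, so it equals $1+o(1)$. Combined with \eqref{eq:osc}, this proves the proposition.
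\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $j\ge j_0$ so large that Proposition \ref{prop:phase} holds with $\eta_j\le c_1/2$. From now on constants may depend on $j$, and all asymptotics refer to $s\to0$.

Suppose that the integral in Theorem \ref{thm:main} is finite for every $\psi'\in C_c^\infty(\tY)$. Put $D=H_{s^2}-H_s$. Since $0\le e^{-s^2t}-e^{-st}\le\min(st,\sqrt{st})$, dominated convergence gives
\begin{equation}\label{eq:assumption}
\langle H_s,\psi'\rangle=O(1),\qquad\langle D,\psi'\rangle=o(\sqrt s)\qquad\text{for each }\psi'\in C_c^\infty(\tY).
\end{equation}
We will transfer these bounds to integrals on arcs, and then contradict the second one.

\subsection{Step 1: $m_s$ is bounded}

Lemma \ref{lem:thick} at the point $p^*$, with $\eta=1/2$, gives
\[
m_s\le C+\bigl(\tfrac12+O(s)\bigr)(m_s+C).
\]
Hence $m_s$ and $[H_s]$ are bounded for small $s$.

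\subsection{Step 2: an upper bound for $ID$}

Let $\omega=\sup_{W'}|ID|$ and $z_1=2^{-s^2}$. Subtracting two instances of \eqref{eq:stopping}, we obtain
\begin{equation}\label{eq:difference}
ID(p)=\E_p\bigl[z_1^\tau\Phi_\tau\,ID(p_\tau)\bigr]+\E_p\bigl[(z_1^\tau-z^\tau)\Phi_\tau B_s(p_\tau)\bigr].
\end{equation}
Since $0\le z_1^\tau-z^\tau\le1-z^\tau$, Step 1 and Lemma \ref{lem:walk}(a) give
\[
|ID(p)|\le\omega+C(1+|h(p)|)\sqrt s\qquad\text{for all }p\in\tY .
\]
Next, subtract two instances of the identity in \eqref{eq:short}. For $p\in Q$ and $r=e^{-t}\le1$, we find
\[
|I_rD(p)|\le r\bigl(|ID(pa_t)|+st\,m_s+st^2\bigr)\le r\bigl(\omega+C(1+t)^2\sqrt s\bigr).
\]
Thus $[D]\le\omega+C\sqrt s$.

Finally, subtract two instances of Lemma \ref{lem:thick}, and use \eqref{eq:assumption} for the finitely many functions $\psi_i$. For each fixed $\eta$, this gives
\[
\omega\le\eta[D]+o(\sqrt s)\le\eta(\omega+C\sqrt s)+o(\sqrt s),
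\]
with $C$ independent of $\eta$. Since $\eta$ is arbitrary, $\omega=o(\sqrt s)$.

\subsection{Step 3: end of the proof}

Evaluate \eqref{eq:difference} at $p^\circ\in W'$. By Step 2,
\begin{equation}\label{eq:small}
\bigl|\E_{p^\circ}\bigl[(z_1^\tau-z^\tau)\Phi_\tau B_s(p_\tau)\bigr]\bigr|\le2\omega=o(\sqrt s).
\end{equation}
On the other hand, Proposition \ref{prop:flat} gives $|B_s(p^*)|\ge1$ and
\[
\re\frac{\Phi_\tau B_s(p_\tau)}{B_s(p^*)}\ge\frac9{10}-|\Phi_\tau-1| .
\]
By Lemma \ref{lem:walk}(a) and (b),
\[
\E_{p^\circ}(z_1^\tau-z^\tau)=\E_{p^\circ}(1-z^\tau)-\E_{p^\circ}(1-z_1^\tau)\ge c_1\sqrt s-Cs .
\]
Using Proposition \ref{prop:phase}, we conclude that for small $s$ the left hand side of \eqref{eq:small} is at least
\[
\tfrac9{10}(c_1\sqrt s-Cs)-\eta_j\sqrt s\ge\tfrac13c_1\sqrt s .
\]
This contradiction proves Theorem \ref{thm:main}. \qed

\appendix

\section{Proofs of Lemmas \ref{lem:corners}, \ref{lem:staircase} and \ref{lem:walk}}\label{sec:appendix}

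\subsection{Proof of Lemma \ref{lem:corners}}

Take five closed geodesics with distinct images in the surface, and for each of them one endpoint of a lift. These five boundary points lie in distinct $\Gamma$-orbits, because in a discrete group two axes with a common endpoint coincide. Conjugate $\Gamma$ so that two of the points become the endpoints of the geodesic $(0,0)$. Since $\Gamma$-orbits are dense in the circle, we can move the other three within their orbits so that their coordinates $x_1,x_2,y_1$ lie in $(0,\frac12)$.

The six geodesics in the statement project to six distinct non-closed orbits in $Y$. Each of them converges to a closed orbit in both time directions. Therefore a small neighbourhood of the identity coset meets their union only in a short orbit segment through that point. If $\ep_0$ is small and $\gamma$ maps $(x,y)$ into the square, the image must then be $(0,0)$. This forces $(x,y)=(0,0)$, and $\gamma=\mathrm{id}$ because this geodesic is not closed. \qed

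\subsection{Proof of Lemma \ref{lem:staircase}}

Let $N$ be a large integer and $q=\lceil\lambda^N\rceil$. The weights
\[
\pi_1=\dots=\pi_{q-1}=\lambda^{-N},\qquad\pi_q=1-(q-1)\lambda^{-N}
\]
belong to $\Z[\lambda]\cap(0,\lambda^{-N}]$ and have sum $1$. Divide $[0,1]$ into $2q-1$ equal intervals, keep the $q$ closed intervals in odd positions, and iterate. Let $\Sigma\colon\R\to[0,1]$ be the distribution function of the self-similar measure with these weights.

Since $d<1$, we have $\lambda^{-N}\le(2q-1)^{-d}$ for large $N$, and then $\Sigma$ is $d$-H\"older. Outside the $q^l$ intervals of generation $l$, the value of $\Sigma$ is a sum of some of the terms in the expansion of $(\pi_1+\dots+\pi_q)^l$. It thus lies in $\Z[\lambda]$, and its conjugate is bounded by $C_0^l$, where $C_0=\sum_i|\pi_i^*|$. We take $S(x)=\Sigma(1-|x|/\ep_0)$. \qed

\subsection{Proof of Lemma \ref{lem:walk}}

The map $g'\mapsto\int_Y(h(gg')-h(g))\diff g$ is a homomorphism from $G$ to $\R$, so it vanishes. In particular, the smooth function $h(ga)-h(g)$ on $Y$ has mean zero. By (E), the limit
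\[
\bar h(p)=\lim_{n\to\infty}\int_0^1h(pu_ra^n)\diff r
\]
exists, and $\bar h-h$ is a continuous function on $Y$. By construction $\E_p\bar h(p_1)=\bar h(p)$. Hence $\bar h(p_n)$ is a martingale with bounded increments.

The variance $\E_p(\bar h(p_n)-\bar h(p))^2$ is a continuous function on $Y$, and it is non-decreasing in $n$. At each $p$ it is positive for some $n$; otherwise $h$ would be bounded along the forward orbits of the points $pu_r$, $0\le r<1$, contrary to (D). By compactness, it is at least $c>0$ everywhere for some $n=n_0$. Thus $\bar h(p_{kn_0})^2-ck$ is a submartingale.

Let $3<|h(p)|<K$, and let $\sigma$ be the exit time from $\{3<|h|<K\}$. The height does not change sign before $\sigma$. Stopping the submartingale at $\lceil\sigma/n_0\rceil$ shows that $\sigma$ is integrable, with
\[
c\,\E_p\sigma\le C+CK^2\,\PP_p(|h(p_\sigma)|\ge K).
\]
Stopping the martingale at $\sigma$ then yields, for some constant $C_1$,
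\begin{equation}\label{eq:ruin}
\bigl|K\,\PP_p(|h(p_\sigma)|\ge K)-|h(p)|\bigr|\le C_1,\qquad\E_p\sigma\le CK|h(p)| .
\end{equation}

For (a), take $K=s^{-1/2}$. The claim is trivial unless $3<|h(p)|<K$. In that case it follows from \eqref{eq:ruin} and the inequality $1-z^\tau\le\one\{|h(p_\sigma)|\ge K\}+s\sigma$.

For (b), choose $p^\circ$ with $h(p^\circ)=C_1+4$, and again take $K=s^{-1/2}$. By \eqref{eq:ruin}, the walk reaches height $K$ before time $\tau$ with probability at least $1/K$. From there, by Kolmogorov's maximal inequality, it avoids $W$ for $cK^2$ further steps with probability at least $1/2$. On this event $1-z^\tau\ge1-2^{-c}$.

For (c), we may assume $K\ge C_1+4$. Each time the walk is in $\{3<|h|\le K\}$, let it run until it leaves $\{3<|h|<4K\}$. By \eqref{eq:ruin}, such a run has mean duration $O(K^2)$ and ends in $W$ with probability at least $1/2$. The expected number of runs before time $\tau$ is therefore at most $2$. \qed

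\end{document}
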